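\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PI}{\mathsf{\Pi}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\LARGE\sffamily\textbf{The renormalized equation for arbitrary admissible models}}
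\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{center}
\begin{minipage}{0.82\textwidth}
\small\textbf{\textsf{Abstract.}} For singular stochastic PDEs with variable coefficients, Bailleul and Bruned identified the renormalized equation of the models built from a continuous noise and a strong preparation map. We remove both hypotheses. Every continuous admissible model comes from a unique family of counterterm functions, and its solutions satisfy an explicit equation. The counterterms of a preparation map are independent of the truncation of the Green functions if and only if the map is strong. Smooth spacetime dependent counterterms form a group which acts freely and continuously on all admissible models, singular ones included, with a dual action on equations.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Let $L_1,\dots,L_{p_0}$ be parabolic operators on $\R^{1+d}$ whose coefficients may depend on the spacetime point $x$. We are interested in subcritical systems
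\begin{equation}\label{EqSPDE}
L_pu_p=F_p^0(x,\partial u)+\sum_{l=1}^{l_0}F_p^l(x,\partial u)\,\xi_l\qquad(1\le p\le p_0).
\end{equation}
Here $u_p$ takes values in $\R^{d_p}$, the $\xi_l$ are noises, and $\partial u$ collects the $u_p$ and their derivatives of lower order. The theory of regularity structures \cite{Hai} gives a notion of solution for each pair $(F,\M)$ made of a nonlinearity and an admissible model. One then wants to know which equation such a solution satisfies.

For constant coefficients, Bruned, Chandra, Chevyrev \& Hairer \cite{BCCH} answered this question for the renormalization group of \cite{BHZ}. Variable coefficients call for counterterms that depend on $x$. Bailleul \& Bruned \cite{BB} encoded them in $x$-dependent versions of the preparation maps of \cite{Br}. They found the renormalized equation when the model is built from a \emph{continuous} noise and a \emph{strong} preparation map. Hairer \& Singh \cite{HSi} obtained a version of that result on manifolds. Broux, Singh \& Steele \cite{BSS} proved that suitable models of this type converge, with counterterms that depend on finite jets of the coefficients for second order operators. This leaves aside the other preparation maps, the continuous models that are not given by a preparation map to begin with, and the singular models obtained in the limit. We treat all three.

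The notions used in the next statements are defined in Sections \ref{SecTrees} and \ref{SecContinuous}, under the standard assumptions (A1)--(A3) on the equation. Counterterms are indexed by a finite set $\B^-$ of trees of negative degree, which contains the noise symbols $\zeta_l$. A family $\ell=(\ell_\sigma)_{\sigma\in\B^-}$ of continuous functions defines a model $\M(\ell)$ whose noises are $\xi_l=\ell_{\zeta_l}$.

\begin{theorem}\label{ThmContinuous}
The map $\ell\mapsto\M(\ell)$ is a bijection from the families of continuous functions indexed by $\B^-$ onto the set of all continuous admissible models. Its inverse is given by the triangular system \eqref{EqTriangular}. Every solution $u$ of $(F,\M(\ell))$ satisfies
\begin{equation}\label{EqRenormalized}
L_pu_p=F_p^0(x,\partial u)+\sum_{\sigma\in\B^-}\ell_\sigma(x)\,\frac{\Upsilon_p(\sigma)(x,\partial u)}{S(\sigma)}\qquad(1\le p\le p_0).
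\end{equation}
\end{theorem}

The noise terms of \eqref{EqSPDE} are the terms $\sigma=\zeta_l$ of this sum. The theorem applies in particular to the model $\M^R$ of any preparation map $R$. The counterterms may then depend on the noise in a non-local way. They also see the kernels $K_p$, which agree with the Green functions of the $L_p$ only up to arbitrary smooth remainders. Our second result shows that strong maps are exactly those for which this does not happen.

\begin{theorem}\label{ThmStrong}
Let $R$ be a preparation map. There are polynomials $P_\sigma(x)$, determined by $R(x)$, such that for every continuous noise the counterterm $\ell_\sigma(x)$ of $\M^R$ is the value of $P_\sigma(x)$ at the $\xi_l(x)$ and the $(\Pi_x\nu)(x)$, where $\nu$ runs over the planted trees of negative degree. The following are equivalent.
\begin{itemize}
\item[(a)] The map $R$ is strong.
\item[(b)] The polynomials $P_\sigma(x)$ involve only the variables $\xi_l(x)$.
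\item[(c)] For all continuous noises, all dimensions $d_p$ and all $F$ obeying the rule, the right hand side of \eqref{EqRenormalized}, as a function of $(x,\partial u)$, is unchanged when smooth kernels are added to the $K_p$.
\end{itemize}
\end{theorem}

For a singular model equation \eqref{EqRenormalized} has no classical meaning, but one can still compare two models. Denote by $F\cdot\ell$ the nonlinearity obtained from $F$ by adding $\sum_{\sigma\in\B^-}\ell_\sigma\Upsilon_p(\sigma)/S(\sigma)$ to each $F^0_p$.

\begin{theorem}\label{ThmSingular}
The families $\ell$ of smooth functions indexed by $\B^-$ form a group. It acts on nonlinearities by $F\mapsto F\cdot\ell$, and it has a free action $\M\mapsto\ell\cdot\M$ on the set of all admissible models such that $\ell\cdot\M(0)=\M(\ell)$.
\begin{itemize}
\item[(a)] For every admissible model $\M$, the pairs $(F,\ell\cdot\M)$ and $(F\cdot\ell,\M)$ have the same solutions.
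\item[(b)] Let $r_\sigma>\rho_\sigma$, with $\rho_\sigma$ as in \eqref{EqThreshold}. The map $(\ell,\M)\mapsto\ell\cdot\M$ is locally Lipschitz for the $C^{r_\sigma}$ norms of the $\ell_\sigma$, so it extends to counterterms $\ell_\sigma\in C^{r_\sigma}$.
\end{itemize}
\end{theorem}

Let us place these results among earlier works. The rough path analogue of Theorem \ref{ThmContinuous} is the description of smooth rough paths by their diagonal derivative, due to Bellingeri, Friz, Paycha \& Prei\ss{} \cite{BFPP}; planted trees of negative degree have no counterpart there. The parametrizations of rough paths and models in \cite{TZ,BH1} cover singular objects, but they are not local. Bailleul \& Hoshino \cite{BH2} call a preparation map \emph{interpretable} when it leads to an equation with counterterms. Theorem \ref{ThmStrong} identifies the maps that give local counterterms for all equations and all truncations of the Green functions.

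Theorem \ref{ThmSingular} is the variable coefficient version of the duality of \cite{BCFP,BCCH} between models and equations. The closest work is \cite{HSi}, where an infinite dimensional renormalization group acts on models and the equation is computed for renormalized lifts of smooth noises. To our knowledge, (a) for distribution-valued models and the H\"older estimates (b) are new. As noted in \cite{BB}, one cannot expect an action by linear maps of the model space. We instead realize the new model by modelled distributions over the old one, an idea taken from \cite{HSt,BSS}. All our arguments are deterministic, and we prove no stochastic estimate.

Section \ref{SecTrees} contains the algebra. The three theorems are proved in Sections \ref{SecContinuous}, \ref{SecStrong} and \ref{SecSingular}.

\medskip

\noindent\textbf{Notations --} {\it An integer scaling of $\R^{1+d}$ is fixed. We write $|k|$ for the scaled length of a multi-index, $|x-y|$ for the scaled distance and $\varphi^\lambda_x$ for a test function localized at scale $\lambda\le1$ near $x$. All bounds are locally uniform, with $|x-y|\le1$. The map $Q_\gamma$ projects on degrees less than $\gamma$, and $|v|_\alpha$ is the norm of the component of degree $\alpha$ of $v$.}

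\section{Decorated trees}\label{SecTrees}

\subsection{Trees and root extraction}

Fix numbers $\beta_p>0$ and $\deg\zeta_l<0$ for $1\le l\le l_0$, and put $\zeta_0=\one$. Let $O=\{1,\dots,p_0\}\times\N^{1+d}$. For $a=(p,q)\in O$ set $a+k=(p,q+k)$ and $\beta_a=\beta_p-|q|$, and let $O_+=\{a:\beta_a>0\}$. A decorated tree is a commutative product
\begin{equation}\label{EqTree}
\tau=X^k\zeta_l\prod_{j=1}^n\I_{a_j}(\tau_j),\qquad a_j=(p_j,q_j)\in O,
\end{equation}
where the $\tau_j$ are decorated trees. Its root has \emph{decoration} $k$, \emph{label} $l$ and \emph{type} $(l,\{a_1,\dots,a_n\})$. The degree is additive, with $\deg X^k=|k|$ and $\deg\I_a\tau=\deg\tau+\beta_a$. The trees $\I_a\tau$ are called \emph{planted}; we do not set $\I_aX^k$ to zero. We write $\sigma\prec\tau$ if $\sigma$ has fewer edges $\I_a$ than $\tau$, or as many edges and a smaller total node decoration. This order is well founded.

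A \emph{rule} gives for each $p$ a set $\mathcal N_p$ of types $(l,A)$, with $A$ a finite multiset of $O_+$. We ask that $\mathcal N_p$ contain $(0,\emptyset)$ and be stable under removing elements of $A$ and replacing $l$ by $0$. Let $\B_p$ be the set of trees \eqref{EqTree} with root type in $\mathcal N_p$ and $\tau_j\in\B_{p_j}$. Let $\B_0$ consist of the $X^k$ and the $X^k\I_{(p,q)}\tau$ with $(p,q)\in O_+$ and $\tau\in\B_p$. Set $\B=\bigcup_{p\ge0}\B_p$, and denote by $T_p$ and $T$ the spans of $\B_p$ and $\B$. Finally $\B^-$ is the set of trees of $\B$ that have negative degree, have root decoration $0$ and are not planted.

Define a multiplicative map $\delta$ by
\[
\delta X_i=X_i\otimes\one+\one\otimes X_i,\qquad\delta\zeta_l=\zeta_l\otimes\one,\qquad
\delta\I_a\tau=(\I_a\otimes\Id)\delta\tau+\sum_k\frac{X^k}{k!}\otimes\I_{a+k}\tau .
\]
This is the untruncated recentering coproduct of \cite{BHZ}, dual to the product $\star$ of \cite{BM,BB}. Write $\delta\tau=\sum_\sigma\sigma\otimes\delta_\sigma\tau$, and call $\sigma$ a \emph{left factor} of $\tau$ if $\delta_\sigma\tau\neq0$. Each $\delta_\sigma\tau$ is a finite combination, with positive coefficients, of trees of root label $0$ and degree $\deg\tau-\deg\sigma$. One has $\delta_\tau\tau=\one$, and all other left factors satisfy $\sigma\prec\tau$. The left factors of a tree of $\B_p$ lie in $\B_p$. Coassociativity of $\delta$ reads
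\begin{equation}\label{EqCoass}
\delta\,\delta_\sigma=(\delta_\sigma\otimes\Id)\,\delta .
\end{equation}
It is immediate from the definition that
\begin{equation}\label{EqTrivial}
\delta_\sigma\one=0,\qquad\delta_\sigma\I_a\tau=0,\qquad\delta_\sigma(X^k\tau)=X^k\delta_\sigma\tau\qquad(\sigma\in\B^-).
\end{equation}

We assume throughout the following.
\begin{itemize}
\item[(A1)] $\B$ has finitely many trees below any given degree.
\item[(A2)] $\delta_\sigma T_p\subset T_p$ for all $\sigma\in\B^-$ and all $p$.
\item[(A3)] The monomials $X^k$ are the only trees of $\B$ of integer degree.
\end{itemize}
The first two hold for the subcritical complete rules of \cite{BHZ}, and the third for generic exponents. The restriction to edges in $O_+$ says that all kernels are regularizing, as in \cite{BSS}.

Let $\A$ be the free commutative algebra generated by the $X_i$, the $\zeta_l$ with $l\geq1$, and the $\I_{(p,q)}\tau$ with $(p,q)\in O$ and $\tau\in\B_p$. We write $\widehat\A$, $\widehat T$, $\widehat T_p$ for the spaces of series with finitely many terms below any given degree.

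\subsection{Elementary differentials}

Let $Z=(Z_a)_{a\in O}$, with $Z_{(p,q)}\in\R^{d_p}$, and write $D_a$ for the derivative in $Z_a$. A smooth function $\Phi(x,Z)$ of finitely many variables \emph{has type} $(p,l)$ if $D_{a_1}\cdots D_{a_n}\Phi=0$ whenever $(l,\{a_1,\dots,a_n\})\notin\mathcal N_p$. It then depends only on $x$ and $(Z_a)_{a\in O_+}$. We always assume that $F$ \emph{obeys the rule}, meaning that each $F^l_p$ has type $(p,l)$.

Set $\partial_i=\partial_{x_i}+\sum_aZ_{a+e_i}D_a$. For $\tau$ as in \eqref{EqTree} define, as in \cite{BCCH,BB},
\[
\Upsilon_p(\tau)=\big(\partial^kD_{a_1}\cdots D_{a_n}F^l_p\big)\big[\Upsilon_{p_1}(\tau_1),\dots,\Upsilon_{p_n}(\tau_n)\big],\qquad S(\tau)=k!\prod_jS(\tau_j)\prod_in_i!\,,
\]
where the $n_i$ are the multiplicities of the distinct factors $\I_{a_j}\tau_j$. For fixed $(x,Z)$ and $a=(p,q)$ consider the formal series
\[
\bF_p=\sum_\tau\frac{\Upsilon_p(\tau)(x,Z)}{S(\tau)}\,\tau,
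\]
which is supported on $\B_p$, and the series $\bU_a$ defined by the first equation in
\begin{equation}\label{EqSystem}
\bU_a=\sum_kZ_{a+k}\frac{X^k}{k!}+\I_a\bF_p,\qquad\bF_p=\sum_{l=0}^{l_0}\zeta_l\,F^l_p(x+X,\bU).
\end{equation}
Here $\Phi(x+X,\bU)$ is the Taylor series of $\Phi$ at $(x,Z)$. The second equation holds because $\Phi\big(x+X,\sum_kZ_{\cdot+k}X^k/k!\big)=\sum_k\partial^k\Phi\,X^k/k!$. The system \eqref{EqSystem} \emph{characterizes} $\bF$, since it expresses the coefficient of a tree in terms of those of trees with fewer edges.

The next identity is a dual form of the $\star$-morphism property of \cite{BB}, and a form of the composition rule for B-series \cite{Br2}.

\begin{lemma}\label{LemComposition}
For every tree $\sigma$ one has $\delta_\sigma\bF_p=\Upsilon_p(\sigma)(x+X,\bU)/S(\sigma)$.
\end{lemma}

\begin{proof}
A given tensor $\sigma\otimes\nu$ appears in $\delta\tau$ for finitely many $\tau$ only. So $\delta$ extends to formal series, where it is multiplicative and preserves constant terms. Applying it to \eqref{EqSystem} gives
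\[
\delta\bU_a=\sum_k\frac{X^k}{k!}\otimes\bU_{a+k}+(\I_a\otimes\Id)\delta\bF_p,\qquad
\delta\bF_p=\sum_l(\zeta_l\otimes\one)\,F^l_p\big(X\otimes\one+\one\otimes(x+X),\delta\bU\big).
\]
This is the system \eqref{EqSystem} in the left tensor factor, with $(x,Z)$ replaced by the point $(x+X,\bU)$ of the right factor. The same recursion thus gives the coefficient of $\sigma$.
\end{proof}

\begin{lemma}\label{LemType}
For $\sigma\in\B^-$ the function $\Upsilon_p(\sigma)$ has type $(p,0)$. In particular $F\cdot\ell$ obeys the rule when $\ell$ is smooth.
\end{lemma}

\begin{proof}
Fix $(x,Z)$, a type $(0,\{a_1,\dots,a_n\})\notin\mathcal N_p$ and vectors $v_j\in\R^{d_{p_j}}$. Choose distinct $k_j$ with $|k_j|$ larger than the total decoration of $\sigma$. Add to $F^0_{p_j}$ a function $y\mapsto c_j(y-x)^{k_j}$, with $c_j$ chosen so that $\Upsilon_{p_j}(X^{k_j})(x,Z)=v_j$. The new nonlinearity obeys the rule, and $\Upsilon_p(\sigma)(x,\cdot)$ is unchanged. By Lemma \ref{LemComposition}, the coefficient of $\prod_j\I_{a_j}X^{k_j}$ in $\delta_\sigma\bF_p$ is a positive multiple of $D_{a_1}\cdots D_{a_n}\Upsilon_p(\sigma)[v_1,\dots,v_n]$. It vanishes by (A2).
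\end{proof}

We will apply to \eqref{EqSystem} some morphisms that change constant terms. Subcriticality makes this possible.

\begin{lemma}\label{LemSubstitution}
Let $\Phi$ have type $(p,l)$.
\begin{itemize}
\item[(i)] If $\chi$ is a character of $\A$ that vanishes on the generators of positive degree, then $\chi\big(\Phi(x+X,\bU)\big)=\Phi(x,\chi\bU)$.
\item[(ii)] If $\phi:\A\to\widehat\A$ is an algebra morphism that fixes the $X_i$ and does not lower degrees, then $\phi\big(\Phi(x+X,\bU)\big)=\Phi(x+X,\phi\bU)$, the Taylor series on the right being taken at the constant term of $\phi\bU$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $a\in O_+$ singular if $\B$ contains a tree $\I_a\tau$ of negative degree. If $\mathcal N_p$ contains a type made of $n$ singular edges, then $\B_p$ contains a tree of degree at most $-cn$, for a fixed $c>0$. So $n$ is bounded by (A1), and $\Phi$ is a polynomial in the singular variables. Its coefficients are smooth functions of $x$ and of the other variables. For a non-singular $a$ the series $\bU_a-Z_a$ has only terms of positive degree. The Taylor series of these coefficients therefore converge in $\widehat\A$, and $\chi$ and $\phi$ act on them term by term.
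\end{proof}

The last lemma of this section is the classical independence argument for Butcher series.

\begin{lemma}\label{LemIndependence}
Let $\sigma\in\B_p$ with $p\ge1$, and $x\in\R^{1+d}$. There are dimensions $d_1,\dots,d_{p_0}$ and an $F$ obeying the rule such that one component of $\Upsilon_p(\tau)(x,0)$ is non-zero exactly when $\tau=\sigma$.
\end{lemma}

\begin{proof}
Index the components of every $u_{p'}$ by the nodes of $\sigma$. For a node $v$ let $k_v$ and $l_v$ be its decoration and label, and let $a_v=(p_v,q_v)$ decorate the edge below $v$, with $p_v=p$ at the root. Let the $v$-component of $F^{l_v}_{p_v}(y,Z)$ be $(y-x)^{k_v}\prod_wZ^w_{a_w}$, where $w$ runs over the children of $v$, and let all other components vanish. At $(x,0)$, a derivative $\partial^kD_{a_1}\cdots D_{a_n}$ of this monomial is non-zero exactly when the $D_{a_j}$ remove all the factors $Z^w_{a_w}$ and $k=k_v$. By induction, the $v$-component of $\Upsilon_{p_v}(\tau)(x,0)$ is positive if $\tau$ is the subtree of $\sigma$ above $v$, and is zero otherwise.
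\end{proof}

\section{Continuous models and their counterterms}\label{SecContinuous}

\subsection{Admissible models and preparation maps}

Let $K_p(x,y)$ be $\beta_p$-regularizing kernels in the sense of \cite[Assumption 5.1]{Hai}, not necessarily translation invariant. We write $K_{(p,q)}$ for the integral operator with kernel $\partial_x^qK_p$.

An \emph{admissible model} $\M$ consists of a linear map $\PI$ from $T$ to distributions with
\begin{equation}\label{EqAdmissible}
\PI\one=1,\qquad\PI(X^k\tau)=x^k\,\PI\tau,\qquad\PI(\I_a\tau)=K_a\PI\tau,
\end{equation}
and of characters $\g_x$ of $\A$ that send $X_i$ to $-x_i$ and vanish on planted trees of negative degree. Setting $G_x=(\Id\otimes\g_x)\delta$, $\Pi_x=\PI G_x$ and $\Gamma_{yx}=G_y^{-1}G_x$, one requires
\begin{equation}\label{EqBounds}
|(\Pi_x\tau)(\varphi_x^\lambda)|\lesssim\lambda^{\deg\tau},\qquad|\Gamma_{yx}\tau|_\alpha\lesssim|x-y|^{\deg\tau-\alpha},
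\end{equation}
and
\begin{equation}\label{EqTaylor}
\Pi_x\I_a\tau=K_a\Pi_x\tau-\sum_{|k|<\deg\I_a\tau}\frac{(\cdot-x)^k}{k!}\,(K_{a+k}\Pi_x\tau)(x).
\end{equation}
The last identity determines the $\g_x(\I_b\tau)$ from $\Pi_x\tau$, so $\PI$ determines the model. The maps $G_x$ are multiplicative, and they commute with the $\delta_\sigma$ by \eqref{EqCoass}. The model is \emph{continuous} if all the $\PI\tau$ are continuous functions.

Let $\D^\gamma=\D^\gamma(\M)$ be the space of modelled distributions. For $\gamma>0$ the reconstruction $\Rec f$ of $f\in\D^\gamma$ is the unique distribution such that $|(\Rec f-\Pi_xf(x))(\varphi^\lambda_x)|\lesssim\lambda^\gamma$. For a continuous model, $(\Rec f)(x)=(\Pi_xf(x))(x)$; see \cite[Theorem 3.10, Remark 3.15]{Hai}.

\begin{definition}
A \textbf{\textsf{solution}} of $(F,\M)$ on an open set $\Omega$ is a family of distributions $u_p$ for which there are $\gamma_p>0$ and a map $x\mapsto Z(x)$ such that, on $\Omega$,
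\[
f_p=Q_{\gamma_p}\bF_p(x,Z(x))\in\D^{\gamma_p},\quad U_p=Q_{\gamma_p+\beta_p}\bU_{(p,0)}(x,Z(x))\in\D^{\gamma_p+\beta_p},\quad u_p=\Rec U_p,\quad L_pu_p=\Rec f_p .
\]
\end{definition}

The reconstruction of the solution of the usual fixed point problem is a solution in this sense on its open strip of existence. This is the coherence property \cite[Lemma 3.21]{BCCH}, which is also the starting point of \cite{BB}.

Let $\mathfrak p_+$ be the morphism of $\A$ that kills the planted trees of negative degree and fixes the other generators, and set $\Delta=(\Id\otimes\mathfrak p_+)\delta$.

\begin{definition}[\cite{Br,BB}]
A \textbf{\textsf{preparation map}} is a continuous family of linear maps $R(x):T\to T$ with the following properties. Each $R(x)$ fixes $\one$ and the planted trees, commutes with multiplication by $X^k$, and satisfies $\Delta R=(R\otimes\Id)\Delta$. Each $R(x)\tau-\tau$ is a combination of trees that have fewer noises than $\tau$ and degree at least $\deg\tau$. The map is \textbf{\textsf{strong}} if $\delta R=(R\otimes\Id)\delta$.
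\end{definition}

The last condition is the transpose of the condition $R^*(\sigma\star\tau)=\sigma\star R^*\tau$ of \cite{BB}. Given a continuous noise $\xi$, define $\PI$ and a multiplicative map $\PI^\times$ by
\begin{equation}\label{EqModelR}
(\PI\tau)(y)=(\PI^\times R(y)\tau)(y),\qquad\PI^\times X_i=y_i,\qquad\PI^\times\zeta_l=\xi_l,\qquad\PI^\times\I_a\tau=K_a\PI\tau .
\end{equation}
We use the following result of \cite[Section 5.2]{BB}; see also \cite{BSS}. The map $\PI$ defines a continuous admissible model $\M^R$, and
\begin{equation}\label{EqModelRx}
(\Pi_x\tau)(y)=(\Pi^\times_xR(y)\tau)(y),
\end{equation}
where $\Pi_x^\times$ is multiplicative, sends $\zeta_l$ to $\xi_l$, and agrees with $\Pi_x$ on the $X_i$ and on planted trees. The model obtained with $R=\Id$ is called \emph{canonical}.

For a continuous family $\ell$ set
\[
R_\ell(x)=\Id+\sum_{\sigma\in\B^-}\ell_\sigma(x)\,\delta_\sigma .
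\]
This is a strong preparation map by \eqref{EqCoass}, \eqref{EqTrivial} and (A2), since every $\sigma\in\B^-$ contains a noise. We define $\M(\ell)$ as the model of $R_\ell$ and of the noise $\xi=0$. It satisfies $\PI\zeta_l=\ell_{\zeta_l}$.

\subsection{The renormalized equation}

Let $\M$ be any continuous admissible model, and set $h_x(\tau)=(\Pi_x\tau)(x)$. This is continuous in $x$, because $G_y=G_x\Gamma_{xy}$. It vanishes if $\tau$ has positive degree or a non-zero root decoration. Let $\chi_x$ be the character of $\A$ that equals $h_x$ on the planted trees of $\B$ and vanishes on the other generators. It vanishes on every tree of positive degree.

\begin{proposition}\label{PropCounterterms}
There is a unique family $\ell$ such that, for all $x$ and all $\tau\in\B$,
\begin{equation}\label{EqTriangular}
h_x(\tau)=\chi_x(\tau)+\sum_{\sigma\in\B^-}\ell_\sigma(x)\,\chi_x(\delta_\sigma\tau).
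\end{equation}
This family is continuous and it determines $\M$.
\end{proposition}

\begin{proof}
For $\tau\in\B^-$, the sum equals $\ell_\tau(x)$ plus terms with $\sigma\prec\tau$. These equations thus have a unique solution, which is continuous. The other equations hold for any $\ell$. Indeed, if $\tau$ is $\one$ or is planted, then $h_x(\tau)=\chi_x(\tau)$ and the sum vanishes by \eqref{EqTrivial}. If $\tau$ has a non-zero root decoration or a positive degree, so have all the terms of $\delta_\sigma\tau$, and both sides vanish. There is no other case by (A3).

Suppose that two models have the same $\ell$, and that their maps $\PI$ agree on the trees $\prec\tau$. By \eqref{EqTaylor}, their characters $\g_x$ and $\chi_x$ agree on all $\I_b\tau'$ such that $\tau'$ has fewer edges than $\tau$. The two models therefore have the same $G_x\tau$ and, by \eqref{EqTriangular}, the same $h_x(\tau)$. Now $h_x(\tau)=(\PI G_x\tau)(x)$, and $G_x\tau-\tau$ only involves trees $\prec\tau$. So $\PI\tau$ is the same for both.
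\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmContinuous}]
For the model $\M(\ell)$, identity \eqref{EqModelRx} at $y=x$ is exactly \eqref{EqTriangular}. The bijection follows from Proposition \ref{PropCounterterms}.

Let $u$ be a solution and $a=(p,q)\in O_+$. The abstract derivative $D^q$ sends $\I_{(p,0)}\tau$ to $\I_a\tau$ and differentiates polynomials. By \cite[Proposition 5.28]{Hai}, one has $D^qU_p\in\D^{\gamma_p+\beta_a}$ and $\Rec D^qU_p=\partial^qu_p$. Hence $\partial^qu_p$ is a continuous function and
\[
\partial^qu_p(x)=h_x(\bU_a)=\chi_x(\bU_a),
\]
all series being taken at $(x,Z(x))$. Next, \eqref{EqTriangular} and Lemma \ref{LemComposition} give
\[
L_pu_p(x)=h_x(\bF_p)=\chi_x\big(F^0_p(x+X,\bU)\big)+\sum_{\sigma\in\B^-}\frac{\ell_\sigma(x)}{S(\sigma)}\,\chi_x\big(\Upsilon_p(\sigma)(x+X,\bU)\big).
\]
Lemmas \ref{LemType} and \ref{LemSubstitution}(i) turn this into \eqref{EqRenormalized}.
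\end{proof}

\noindent\textbf{\textsf{Remark --}} {\it For the $\Phi^4_3$ equation write $W_n=\PI\big((\I\zeta)^n\big)$. The first counterterms are the cumulant expressions $\ell_{(\I\zeta)^2}=W_2-W_1^2$ and $\ell_{(\I\zeta)^3}=W_3-3W_1W_2+2W_1^3$.}

\section{Locality for preparation maps}\label{SecStrong}

Let $\A_0\subset\A$ be generated by the $X_i$, the $\zeta_l$ and the planted trees of $\B$. Let $\mathcal P\subset\A_0$ be the polynomial ring in the finitely many generators of negative degree, and let $\pi:\A_0\to\mathcal P$ be the morphism that kills the other generators. For a preparation map $R$, define $P_\sigma(x)\in\mathcal P$ by
\begin{equation}\label{EqP}
\pi R(x)\tau=\pi\delta_\one\tau+\sum_{\sigma\in\B^-}P_\sigma(x)\,\pi\delta_\sigma\tau .
\end{equation}
Note that $\delta_\one\tau$ is $\tau$ if the root label is $0$, and is zero otherwise. As in Proposition \ref{PropCounterterms}, the equations with $\tau\in\B^-$ determine the $P_\sigma(x)$, and \eqref{EqP} then holds for all $\tau\in\B$. The $P_\sigma(x)$ are affine in the $\zeta_l$.

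Let $w(x)$ be the point at which the variable $\zeta_l$ takes the value $\xi_l(x)$ and each planted variable $\nu$ takes the value $h_x(\nu)$, computed for $\M^R$. By \eqref{EqModelRx}, equation \eqref{EqP} evaluated at $w(x)$ is \eqref{EqTriangular}. So
\[
\ell_\sigma(x)=P_\sigma(x)\big(w(x)\big),
\]
which is the first claim of Theorem \ref{ThmStrong}. The equivalences rest on two lemmas.

\begin{lemma}\label{LemInjective}
The map $(\pi\otimes\Id)\Delta$ is injective on the span of the trees of $\A_0$.
\end{lemma}

\begin{proof}
Compose it with the product of $\A$. The resulting morphism fixes the $X_i$ and the $\zeta_l$. It sends $\I_a\tau$ to itself plus multiples of trees $(\I_a\tau')\nu$, where $\nu\ne\one$ is a term of $\delta_{\tau'}\tau$. Order trees lexicographically, first by the sum of the depths of their nodes and then by the total decoration of their non-root nodes. If $\nu$ has a planted factor, a subtree has moved closer to the root. Otherwise some decoration has moved to the root. In both cases $(\I_a\tau')\nu$ is smaller than $\I_a\tau$. The order is compatible with products, so the morphism is unitriangular.
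\end{proof}

\begin{lemma}\label{LemOpen}
Fix $x$. Denote by $w^{\rm can}(H,\xi)$ the point $w(x)$ of the canonical model in which the kernels $K_p$ are replaced by smooth kernels $H_p$. As $H$ and $\xi$ range over smooth functions supported near $(x,x)$ and $x$, these points cover a set with non-empty interior.
\end{lemma}

\begin{proof}
Let $\mathcal S_n$ be the set of trees $\tau$ such that some $\I_a\tau$ is a variable of $\mathcal P$. Let $\mathcal S_{j-1}$ be the set of $\tau'$ such that some $\I_a\tau'$ is a factor of a tree of $\mathcal S_j$. Choose $n$ so large that $\mathcal S_0=\emptyset$. Take disjoint small balls $\Omega_0,\dots,\Omega_n,\Omega$ close to $x$, with $x\in\Omega$. They may be taken in chronological order, so that $H$ below is non-anticipative. Let $\Pi^\circ$ be multiplicative, with $\Pi^\circ X_i=y_i-x_i$, $\Pi^\circ\zeta_l=\xi_l$ and $\Pi^\circ\I_a\tau=H_a\Pi^\circ\tau$.

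We construct $\xi$ on $\Omega_j$ and $H$ on $\Omega_j\times\Omega_{j-1}$ so that the $\Pi^\circ\tau$, $\tau\in\mathcal S_j$, are linearly independent on $\Omega_j$. Assume this is done at step $j-1$. Let $(\psi_\tau)_{\tau\in\mathcal S_{j-1}}$ be a dual family in $C^\infty_c(\Omega_{j-1})$, and add to $H_p$ the kernel $\sum_\tau v_{p,\tau}(y)\psi_\tau(z)$, with $v_{p,\tau}\in C_c^\infty(\Omega_j)$. This changes nothing on the earlier balls. For $\tau\in\mathcal S_j$ written as in \eqref{EqTree}, and $y\in\Omega_j$,
\[
(\Pi^\circ\tau)(y)=(y-x)^k\,\xi_l(y)\prod_i\partial^{q_i}v_{p_i,\tau_i}(y)\qquad(\xi_0=1).
\]
Distinct trees give distinct monomials in $y-x$, the $\xi_l$ and the jets of the $v_{p,\tau}$. We can thus find $|\mathcal S_j|$ values of these variables, with distinct $y\in\Omega_j$, at which the matrix of the monomials is invertible. We choose $\xi$ and the $v_{p,\tau}$ to interpolate these values.

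Finally let $(\psi_\tau)_{\tau\in\mathcal S_n}$ be a dual family on $\Omega_n$, and let $\psi\in C_c^\infty(\Omega)$ equal $1$ near $x$. Add to $H_p$ the kernel
\[
\psi(y)\sum_{q,\tau}t_{(p,q),\tau}\,\frac{(y-x)^q}{q!}\,\psi_\tau(z),
\]
with one real parameter $t_{a,\tau}$ for each variable $\I_a\tau$. The Taylor terms in \eqref{EqTaylor} vanish when $t=0$, so $\Pi_x\tau=\Pi^\circ\tau+O(|t|)$ on $\Omega_n$. Therefore $h_x(\I_a\tau)=t_{a,\tau}+O(|t|^2)$. These quantities are polynomial in $t$, so they fill an open set by the inverse function theorem. They do not depend on the values of $\xi$ in $\Omega$, which leaves $\xi(x)$ free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStrong}]
We drop $x$ from the notation.

(a)$\Rightarrow$(b). Let $\lambda_l(\sigma)$ be the coefficient of $\zeta_l$ in $R\sigma$. One has $\Id=\sum_{l\ge0}\zeta_l\delta_{\zeta_l}$, and strongness gives $\delta_{\zeta_l}R=\sum_\sigma\lambda_l(\sigma)\delta_\sigma$. If $\sigma\notin\B^-\cup\{\one\}$ then $\lambda_l(\sigma)=0$, because the terms of $R\sigma$ are planted, or decorated at the root, or of positive degree. Hence
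\begin{equation}\label{EqStrongForm}
R=\delta_\one+\sum_{\sigma\in\B^-}\sum_{l=0}^{l_0}\lambda_l(\sigma)\,\zeta_l\,\delta_\sigma ,
\end{equation}
and $P_\sigma=\sum_l\lambda_l(\sigma)\zeta_l$.

(b)$\Rightarrow$(a). Write $P_\sigma=\sum_l\lambda_l(\sigma)\zeta_l$, and let $R':T\to\A_0$ be the right hand side of \eqref{EqStrongForm}. Then $\delta R'=(R'\otimes\Id)\delta$ by \eqref{EqCoass}, and $\pi R'=\pi R$ by \eqref{EqP}. It follows that
\[
(\pi\otimes\Id)\Delta(R-R')=\big(\pi(R-R')\otimes\Id\big)\Delta=0,
\]
so $R=R'$ by Lemma \ref{LemInjective}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(b). By Lemma \ref{LemIndependence}, each $\ell_\sigma(x)$ is unchanged when smooth kernels are added to $K$. Replace $(K,\xi)$ by $(K+tH,s\xi)$. Give a variable $\nu$ of $\mathcal P$ the weight $(n(\nu),e(\nu))$, its numbers of noises and of edges. By induction from \eqref{EqTaylor} and \eqref{EqModelRx}, the $\nu$-coordinate of $w$ is a polynomial in $(s,t)$, of degree at most $n(\nu)$ in $s$. Since $R-\Id$ lowers the number of noises, the coefficient of $s^{n(\nu)}$ is the $\nu$-coordinate for the canonical model of $(K+tH,\xi)$. That coefficient has degree at most $e(\nu)$ in $t$, and its own coefficient of $t^{e(\nu)}$ is the $\nu$-coordinate of $w^{\rm can}(H,\xi)$.

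Let $P'$ be the sum of the monomials of $P_\sigma$ that contain a planted variable, and suppose $P'\neq0$. Let $P''$ be its part of lexicographically largest weight $(n,e)$, so that $e\ge1$. The coefficient of $s^nt^e$ in $P'(w)$ is $P''(w^{\rm can}(H,\xi))$. But $P'(w)$ does not depend on $t$, as neither $P_\sigma(w)$ nor $(P_\sigma-P')(w)$ does. So $P''$ vanishes at all the points $w^{\rm can}(H,\xi)$, which contradicts Lemma \ref{LemOpen}.
\end{proof}

\noindent\textbf{\textsf{Remarks --}} \textbf{\textsf{1.}} {\it For a strong map we found $\ell_\sigma=\sum_l\lambda_l(\sigma)\xi_l$, with $\xi_0=1$. The right hand side of \eqref{EqRenormalized} is then $\sum_{l\ge0}\Upsilon_p(R^*\zeta_l)\xi_l$, the adjoint being taken for $\langle\sigma,\tau\rangle=S(\tau)\mathbf 1_{\sigma=\tau}$. This is the formula of \cite{BB}.}

\smallskip

\textbf{\textsf{2.}} {\it Maps that are not strong do exist. For $Lu=-u^3+\xi$ in three space dimensions take $R=\Id+c\,(\I\zeta)\,\delta_\sigma$, with $\sigma=(\I\zeta)^3$ and $c\neq0$. This is a preparation map, because $\Delta\I\zeta=\I\zeta\otimes\one$. Here $P_\sigma=c\,\I\zeta$, and the renormalized equation is $Lu=-u^3+\xi-cK\xi$.}

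\section{Renormalization of singular models}\label{SecSingular}

In this section $\M$ is any admissible model and $\ell$ is smooth. We write $\D^\infty$ for the $\widehat T$-valued functions all of whose truncations $Q_\gamma f$ are in $\D^\gamma$. For a smooth function $m$ we write $\widehat m(x)=m(x+X)$ for its Taylor lift. We use three facts from \cite{Hai}.
\begin{itemize}
\item[--] If $f_i\in\D^{\gamma_i}$ take values in sectors of lowest degrees $\alpha_i\le0$ whose product lies in $T$, then the truncated product $f_1f_2$ is in $\D^{\min(\gamma_1+\alpha_2,\gamma_2+\alpha_1)}$ (Theorem 4.7).
\item[--] For $f$ with values in $\widehat T_p$ and $a=(p,q)$ set
\[
\K_af(x)=\I_af(x)+\sum_k\kappa_{a+k}f(x)\frac{X^k}{k!},\qquad\kappa_bf(x)=K_b\big(\Rec f-\Pi_xQ_{-\beta_b}f(x)\big)(x).
\]
If $a\in O_+$, $\gamma>0$ and $\gamma+\beta_a\notin\N$, then the truncation of $\K_a$ maps $\D^\gamma$ to $\D^{\gamma+\beta_a}$, and $\Rec\K_a=K_a\Rec$ (Theorem 5.12).
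\item[--] A polynomial-valued modelled distribution of positive regularity is the Taylor lift of its reconstruction (Lemma 2.12).
\end{itemize}
Products, $\K_a$ and $\Rec$ are locally Lipschitz, jointly in their arguments and in the model. The assumption of \cite{Hai} that the kernels annihilate polynomials serves to handle integer degrees. It is not needed under (A3); see \cite{BCZ}.

\subsection{The renormalized model}

Define functions $f_\tau$ for $\tau\in T$ and $f^\times_\nu$ for $\nu\in\A$, linear in their index. We ask that $f^\times$ be multiplicative and that
\begin{equation}\label{EqF}
f^\times_{X_i}=x_i+X_i,\qquad f^\times_{\zeta_l}=\zeta_l,\qquad f^\times_{\I_a\tau}=\K_af_\tau,\qquad f_\tau=f^\times_\tau+\sum_{\sigma\in\B^-}\widehat\ell_\sigma\,f^\times_{\delta_\sigma\tau}.
\end{equation}
This is a recursion on the number of edges. By (A2) and the facts above, for $\tau\in\B_p$ the function $f_\tau$ is in $\D^\infty$ and takes values in $\widehat T_p$. We set
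\[
\PI^\ell\tau=\Rec f_\tau .
\]
This map satisfies \eqref{EqAdmissible}, by \eqref{EqTrivial}. We now recenter it.

\begin{lemma}\label{LemN}
There are characters $\g^\ell_x$, with $\g_x^\ell(X_i)=-x_i$ and null on planted trees of negative degree, with the following property. Put $G^\ell_x=(\Id\otimes\g^\ell_x)\delta$, $N_x\tau=f_{G^\ell_x\tau}(x)$ and $N^\times_x\nu=f^\times_{G^\ell_x\nu}(x)$. Then $N_x^\times$ is multiplicative, it fixes the $X_i$ and the $\zeta_l$, and
\begin{equation}\label{EqN}
N_x=N^\times_x+\sum_{\sigma\in\B^-}\widehat\ell_\sigma(x)\,N_x^\times\delta_\sigma,\qquad N^\times_x\I_a\tau=\I_aN_x\tau+\sum_kc_x(a+k,\tau)\frac{X^k}{k!},
\end{equation}
where $c_x(b,\tau)=0$ if $\deg\I_b\tau>0$. All the terms of $N_x\tau-\tau$ have degree larger than $\deg\tau$.
\end{lemma}

\begin{proof}
We define $\g_x^\ell(\I_b\tau)$ by induction on the number of edges of $\tau\in\B_p$. At that stage $G^\ell_x\tau$ is known, and so is $f_{x,\tau}:=f_{G^\ell_x\tau}$. Put $a=(p,0)$. There is a unique choice of the $\g^\ell_x(\I_{a+k}\tau)$, for $|k|<\deg\I_a\tau$, such that
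\begin{equation}\label{EqG}
\sum_{|k|<\deg\I_a\tau}\g^\ell_x(\I_{a+k}\tau)\frac{(x+X)^k}{k!}=-\sum_{|k|<\deg\I_a\tau}\kappa_{a+k}f_{x,\tau}(x)\frac{X^k}{k!}.
\end{equation}
By definition, $N_x^\times\I_a\tau$ is $\K_af_{x,\tau}(x)$ plus the left hand side of \eqref{EqG}. This gives the second identity of \eqref{EqN} for $a=(p,0)$, with $c_x(b,\tau)=\kappa_bf_{x,\tau}(x)$ when $\deg\I_b\tau<0$. The case $a=(p,q)$ follows by applying $D^q$. The first identity holds because $G_x^\ell$ commutes with the $\delta_\sigma$. The last claim follows from \eqref{EqN} by induction: the $\delta_\sigma$ raise the degree, and $c_x(a+k,\tau)\neq0$ forces $|k|>\deg\I_a\tau$.
\end{proof}

The coefficients of $G^\ell_x$, $N_x$ and $N_x^{-1}$ are locally bounded, as are those of modelled distributions. Set $\Pi^\ell_x=\PI^\ell G^\ell_x$ and $\Gamma^\ell_{yx}=(G^\ell_y)^{-1}G^\ell_x$.

\begin{proposition}\label{PropModel}
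The pair $(\PI^\ell,\g^\ell)$ is an admissible model, denoted by $\ell\cdot\M$. For $\gamma>0$, and on any open set, the map $V\mapsto Q_\gamma NV$ is a bijection from $\D^\gamma(\ell\cdot\M)$ onto $\D^\gamma(\M)$ which preserves reconstructions.
\end{proposition}

\begin{proof}
One has $f_{x,\tau}(y)=N_y\Gamma^\ell_{yx}\tau$ and $\Rec f_{x,\tau}=\Pi^\ell_x\tau$. Moreover $f_{x,\tau}$ is a finite combination of elements of $\D^\infty$, with locally bounded coefficients. Hence, for all $\gamma>0$ and $\alpha<\gamma$,
\begin{equation}\label{EqKey}
\big|N_y\Gamma^\ell_{yx}\tau-\Gamma_{yx}Q_\gamma N_x\tau\big|_\alpha\lesssim|x-y|^{\gamma-\alpha},\qquad\big|(\Pi^\ell_x\tau-\Pi_xQ_\gamma N_x\tau)(\varphi^\lambda_x)\big|\lesssim\lambda^\gamma .
\end{equation}
Take $\gamma>\deg\tau$ and recall that $N_x\tau$ has no term of degree less than $\deg\tau$. The second estimate gives the bound \eqref{EqBounds} for $\Pi_x^\ell\tau$. The first gives $|N_y\Gamma^\ell_{yx}\tau|_\alpha\lesssim|x-y|^{\deg\tau-\alpha}$ for $\alpha<\deg\tau$. The same bound follows for $\Gamma^\ell_{yx}\tau$, because $N_y^{-1}$ does not lower degrees.

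If $\deg\I_b\tau>0$ then $Q_{-\beta_b}N_x\tau=0$, so $\kappa_bf_{x,\tau}(x)=(K_b\Pi^\ell_x\tau)(x)$. Substituting $y-x$ for $X$ in \eqref{EqG} and differentiating in $y$ now gives \eqref{EqTaylor}.

For $W=Q_\gamma NV$ one has
\[
W(y)-\Gamma_{yx}W(x)=Q_\gamma N_y\big(V(y)-\Gamma^\ell_{yx}V(x)\big)+\big(Q_\gamma N_y\Gamma^\ell_{yx}-\Gamma_{yx}Q_\gamma N_x\big)V(x).
\]
The last term is $O(|x-y|^{\gamma-\alpha})$ in degree $\alpha$, by \eqref{EqKey}. Since $N_y$ and $N_y^{-1}$ do not lower degrees, $W\in\D^\gamma(\M)$ if and only if $V\in\D^\gamma(\ell\cdot\M)$. The two reconstructions agree by the second estimate in \eqref{EqKey}.
\end{proof}

Two special cases will be needed. First, $0\cdot\M=\M$. Indeed $x\mapsto G_x^{-1}\tau$ is in $\D^\infty$, with reconstruction $\PI\tau$, and it is multiplicative in $\tau$. The difference $\K_a(G^{-1}\tau)-G^{-1}\I_a\tau$ is polynomial-valued and has zero reconstruction, so it vanishes. Thus $f_\tau(x)=G_x^{-1}\tau$ when $\ell=0$.

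Second, $\ell\cdot\M(0)=\M(\ell)$. For $\M(0)$ one has $(\Rec f)(x)=\chi_x(f(x))$, with $\chi_x$ multiplicative. Applying $\chi_x$ to \eqref{EqF} gives the recursion \eqref{EqModelR} for $R_\ell$ and $\xi=0$.

\subsection{The action on equations}

We indicate the nonlinearity in the series \eqref{EqSystem} by a superscript.

\begin{proposition}\label{PropEquation}
Fix $x$ and let $N_x$, $N_x^\times$ be any maps with the properties listed in Lemma \ref{LemN}. Given $Z$, set
\[
Z'_b=Z_b+\sum_{\tau\in\B_p}c_x(b,\tau)\frac{\Upsilon_p(\tau)(x,Z)}{S(\tau)},\qquad b=(p,q).
\]
Then $N_x\bF^F_p(x,Z)=\bF^{F\cdot\ell}_p(x,Z')$ and $N_x\bU^F_a(x,Z)=\bU_a^{F\cdot\ell}(x,Z')$ for $a\in O_+$. In particular every solution of $(F,\ell\cdot\M)$ is a solution of $(F\cdot\ell,\M)$.
\end{proposition}

\begin{proof}
The sum defining $Z'_b$ is finite by (A1). From \eqref{EqTrivial} and \eqref{EqN},
\[
N_x\bU_a=N_x^\times\bU_a=\sum_kZ'_{a+k}\frac{X^k}{k!}+\I_aN_x\bF_p .
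\]
From \eqref{EqN} and Lemmas \ref{LemComposition}, \ref{LemType} and \ref{LemSubstitution}(ii),
\[
N_x\bF_p=\sum_l\zeta_lF^l_p(x+X,N_x\bU)+\sum_{\sigma\in\B^-}\ell_\sigma(x+X)\,\frac{\Upsilon_p(\sigma)(x+X,N_x\bU)}{S(\sigma)} .
\]
So $(N_x\bU,N_x\bF)$ solves the system \eqref{EqSystem} for $F\cdot\ell$ at $(x,Z')$, and that system has a unique solution. The last claim follows from Proposition \ref{PropModel}, since $Q_\gamma N_xQ_\gamma=Q_\gamma N_x$.
\end{proof}

\subsection{The group of counterterms}

Let $m$ be another smooth family. Define maps $E_x$ and $E_x^\times$ by the recursion \eqref{EqN}, with $m$ in place of $\ell$ and with $c_x=0$. They do not depend on any model. The coefficient $e_{\sigma\tau}(x)$ of $\sigma$ in $E_x\tau$ is a polynomial in the derivatives of $m$ at $x$. The map $E_x-\Id$ raises degrees, and $E_x$ fixes $\one$ and commutes with $X^k$ and $\I_a$. So if $\sigma\in\B^-$ and $e_{\sigma\tau}\neq0$, then $\tau\in\B^-$. We set
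\[
(m*\ell)_\tau=m_\tau+\sum_{\sigma\in\B^-}\ell_\sigma\,e_{\sigma\tau}\qquad(\tau\in\B^-).
\]

\begin{proposition}\label{PropGroup}
One has $(F\cdot m)\cdot\ell=F\cdot(m*\ell)$ and $m\cdot(\ell\cdot\M)=(m*\ell)\cdot\M$.
\end{proposition}

\begin{proof}
Proposition \ref{PropEquation} applied to $E_x$ gives $\bF_p^{F\cdot m}=E_x\bF_p^F$, that is
\[
\frac{\Upsilon^{F\cdot m}_p(\sigma)}{S(\sigma)}=\sum_\tau e_{\sigma\tau}\frac{\Upsilon^F_p(\tau)}{S(\tau)}.
\]
The first identity follows.

Let $\tilde f$, $\tilde f^\times$ and $\tilde\K$ be the objects of \eqref{EqF} for the family $m$ and the model $\ell\cdot\M$. We first prove the following analogue of the cointeraction property of \cite{BHZ}:
\begin{equation}\label{EqCointeraction}
\delta_\sigma\tilde f_\tau=\sum_\mu\widehat e_{\sigma\mu}\,\tilde f^\times_{\delta_\mu\tau}.
\end{equation}
Put $\Theta(\mu\otimes\nu)=\sum_\sigma\sigma\otimes\widehat e_{\sigma\mu}\tilde f^\times_\nu$, and define $\Theta^\times$ in the same way from $E^\times$. Then $\Theta^\times$ is multiplicative. Taylor expanding in $x$ the recursion for $E_x$ gives
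\[
\Theta^\times(\I_a\otimes\Id)=(\I_a\otimes\Id)\Theta,\qquad\Theta=\Theta^\times+\sum_{\sigma\in\B^-}\delta(\widehat m_\sigma)\,\Theta^\times(\delta_\sigma\otimes\Id).
\]
We check by induction on the number of edges that $\delta\tilde f^\times_\tau=\Theta^\times\delta\tau$ and $\delta\tilde f_\tau=\Theta\delta\tau$. The first relation is multiplicative and holds for $X_i$ and $\zeta_l$. For planted trees it follows from the induction hypothesis and from
\[
\delta\tilde\K_af=(\I_a\otimes\Id)\delta f+\sum_k\frac{X^k}{k!}\otimes\tilde\K_{a+k}f .
\]
The second relation then follows from \eqref{EqF} and \eqref{EqCoass}. It is the same as \eqref{EqCointeraction}.

Now let $N$ be associated with $\ell$ and $\M$, and let $f$, $f^\times$ be associated with $m*\ell$ and $\M$. For $a\in O_+$ one has $N\tilde\K_a=\K_aN$ on $\D^\infty(\ell\cdot\M)$. Indeed the difference is polynomial-valued by \eqref{EqN}, and it has zero reconstruction by Proposition \ref{PropModel}. We show by induction on the number of edges that $N\tilde f_\tau=f_\tau$. The induction hypothesis and the previous identity give $N^\times\tilde f^\times_\nu=f^\times_\nu$ for $\nu=\tau$ and for $\nu=\delta_\mu\tau$, $\mu\in\B^-$. Then \eqref{EqN}, \eqref{EqF} and \eqref{EqCointeraction} yield
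\[
N\tilde f_\tau=f^\times_\tau+\sum_{\mu\in\B^-}\Big(\widehat m_\mu+\sum_{\sigma\in\B^-}\widehat\ell_\sigma\,\widehat e_{\sigma\mu}\Big)f^\times_{\delta_\mu\tau}=f_\tau .
\]
Taking reconstructions gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSingular}, except \emph{(b)}]
Let $\ell\neq\ell'$, and take $\sigma\in\B^-$ minimal for $\prec$ such that $\ell_\sigma\neq\ell'_\sigma$. By \eqref{EqF}, the two functions $f_\sigma$ differ by $\widehat\ell_\sigma-\widehat\ell'_\sigma$. So $\ell\cdot\M\neq\ell'\cdot\M$ for every $\M$. Together with Proposition \ref{PropGroup} and $0\cdot\M=\M$, this shows that $*$ is associative with unit $0$. The matrix $(e_{\sigma\tau})_{\sigma,\tau\in\B^-}$ is unitriangular, so the equation $m*\ell=0$ has a smooth solution $\ell$ for every $m$. A monoid in which all elements have right inverses is a group, and we have just seen that its action is free.

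One inclusion in (a) is Proposition \ref{PropEquation}. For the other, apply that proposition to the nonlinearity $F\cdot\ell$, the family $\ell^{-1}$ and the model $\ell\cdot\M$.
\end{proof}

\subsection{H\"older counterterms}

Say that $\sigma\in\B^-$ \emph{occurs} in $\tau$ at a node $v$ if $\sigma$ is a left factor of the subtree of $\tau$ above $v$. Set
\begin{equation}\label{EqThreshold}
\rho_\sigma=\max\big\{\deg\sigma-\deg\tau\;:\;\tau\in\B,\ \sigma\text{ occurs in }\tau\big\}\ge0 .
\end{equation}
The condition $r_\sigma>\rho_\sigma$ is of Young type: every tree acquires a positive degree when an occurrence of $\sigma$ is replaced by a function of regularity $r_\sigma$.

\begin{proof}[Proof of Theorem \ref{ThmSingular}\emph{(b)}]
Call a quantity \emph{controlled} if it is bounded in terms of finitely many seminorms of $\M$ and of local $C^{r_\sigma}$ norms of the $\ell_\sigma$, with the corresponding Lipschitz bound for differences. Lowering the $r_\sigma$ slightly, we may assume that none of the exponents to which we apply $\K_a$ below is exceptional.

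\smallskip

\textbf{1.} For $\tau\in\B$ set
\[
\alpha(\tau)=\min\deg\tau',\qquad\gamma(\tau)=\min\big(r_\sigma-\deg\sigma+\deg\tau'\big).
\]
Here $\tau'$ runs over the left factors of $\tau$, and $\sigma$ over the trees of $\B^-$ that occur in $\tau'$, with $\min\emptyset=\infty$. Define $\gamma^\times(\tau)$ in the same way, using only occurrences at non-root nodes. Then
\[
\gamma^\times(\tau)\ge\gamma(\tau)\ge\gamma_0:=\min_\sigma(r_\sigma-\rho_\sigma)>0 .
\]
We claim that $f_\tau$ has a controlled norm in $\D^{\gamma(\tau)}$, that $f^\times_\tau$ has a controlled norm in $\D^{\gamma^\times(\tau)}$, and that both take values in the sector spanned by the trees $\nu$ with $\alpha(\nu)\ge\alpha(\tau)$. An infinite exponent means that this holds for every finite one.

We follow the recursion \eqref{EqF}. The left factors of $\I_a\tau$ are the $\I_a\tau'$ and the monomials. So $\gamma^\times(\I_a\tau)=\gamma(\tau)+\beta_a$ and $\alpha(\I_a\tau)=\min(0,\alpha(\tau)+\beta_a)$, and the claim passes through $\K_a$. The left factors of a product are the products of left factors. So $\alpha$ is additive and $\gamma^\times(\tau_1\tau_2)\le\gamma^\times(\tau_1)+\alpha(\tau_2)$, and the claim passes through products.

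Finally let $\nu$ be a term of $\delta_\sigma\tau$, with $\sigma\in\B^-$, and let $\nu'$ be a left factor of $\nu$. By \eqref{EqCoass} and the positivity of all coefficients, $\nu'$ is a term of $\delta_\sigma\tau'$ for some left factor $\tau'$ of $\tau$. Thus $\sigma$ occurs in $\tau'$, and $\deg\nu'=\deg\tau'-\deg\sigma>\deg\tau'$. Any tree that occurs in $\nu'$ at a non-root node also occurs in $\tau'$. It follows that
\[
\alpha(\nu)\ge\alpha(\tau),\qquad r_\sigma+\alpha(\nu)\ge\gamma(\tau),\qquad\gamma^\times(\nu)\ge\gamma(\tau).
\]
Since $\widehat\ell_\sigma$ is controlled in $\D^{r_\sigma}$, the product $\widehat\ell_\sigma f^\times_\nu$ is controlled in $\D^{\gamma(\tau)}$. This proves the claim.

\smallskip

\textbf{2.} We show by induction along $\prec$ that $G_x^\ell\tau$ and the constants in \eqref{EqBounds} for $\ell\cdot\M$ are controlled. The bounds for smaller trees control $G^\ell_x\tau$, through \eqref{EqTaylor} and \cite[Lemma 5.19]{Hai}. They also control the bound for $\Gamma^\ell_{yx}\tau$, by the extension theorem \cite[Theorem 5.14]{Hai} for planted trees and by multiplicativity in general. If $\deg\tau>0$, the bound for $\Pi^\ell_x\tau$ is controlled by these, by \cite[Proposition 3.31]{Hai}. If $\deg\tau<0$, step 1 shows that $f_{x,\tau}$ is controlled in $\D^{\gamma_0}$. The second estimate of \eqref{EqKey} then holds for $\gamma=\gamma_0$ with a controlled constant, and $Q_{\gamma_0}N_x\tau=Q_{\gamma_0}f_{x,\tau}(x)$ is controlled. As $N_x\tau$ has no term of degree less than $\deg\tau$, we get the bound $\lambda^{\deg\tau}$.

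All the estimates used come with their versions for differences, which gives the Lipschitz property. A function of $C^{r_\sigma}$ is a limit of smooth functions in $C^{r'_\sigma}$ for $\rho_\sigma<r'_\sigma<r_\sigma$, and the space of admissible models is complete. This gives the extension.
\end{proof}

\noindent\textbf{\textsf{Remarks --}} \textbf{\textsf{1.}} {\it Let $\ell^\varepsilon$ be smooth families such that $\M(\ell^\varepsilon)$ converges to a singular model $\M$, as in the convergence theorem of \cite{BSS}. For every smooth $m$, the models $\M(m*\ell^\varepsilon)=m\cdot\M(\ell^\varepsilon)$ converge to $m\cdot\M$, and the limiting equation is $(F\cdot m,\M)$. One convergent scheme thus gives a whole orbit of convergent schemes, with pairwise distinct limit models. The law $*$ involves derivatives of $m$, so it is not the pointwise product of characters.}

\smallskip

\textbf{\textsf{2.}} {\it For $\Phi^4_3$ and $\sigma=(\I\zeta)^2$ one finds $\rho_\sigma=-\deg\I\zeta$, which is $1/2$ up to an arbitrarily small loss. If $\ell$ is supported on $\sigma$, then $\PI^\ell(\I\zeta)^3=\PI(\I\zeta)^3+3\ell_\sigma K\xi$. So \eqref{EqThreshold} is here the classical threshold for the product $\ell_\sigma K\xi$. We do not claim that it is optimal for every rule and every tree, and we do not consider counterterms of negative regularity.}

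\end{document}
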